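# A short proof that Monroe's rule is NP-hard on single-crossing elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowron, Yu, Faliszewski and Elkind proved that winner determination for the utilitarian Borda–Monroe rule is NP-hard on single-crossing elections. We give a short reduction directly from SAT. It uses two kinds of candidates and two kinds of voters, and its analysis consists of two inequalities. The elections it produces are also single-peaked, which answers a question of Betzler, Slinko and Uhlmann. Small changes give hardness for one-dimensional Euclidean elections and for narcissistic single-crossing elections.

## 1. Introduction

### Definitions

An election has $m$ candidates and a list of $n$ voters, each of whom ranks all candidates strictly. The *Borda cost* $\rho(v,c)$ is the number of candidates that voter $v$ ranks above candidate $c$.

Given a committee size $k$, a *Monroe assignment* is a map $\Phi$ from voters to candidates whose image has exactly $k$ members, called *winners*. Each winner must receive $\lfloor n/k\rfloor$ or $\lceil n/k\rceil$ voters. The utilitarian Borda–Monroe rule [6] selects a Monroe assignment minimizing
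$$\operatorname{cost}(\Phi)=\sum_v \rho(v,\Phi(v)).$$

An election is:

- *single-crossing* if the relative order of each pair of candidates changes at most once along the list of voters;
- *single-peaked* if the candidates can be arranged on an axis so that every initial segment of every ranking is an interval of the axis;
- *1-Euclidean* if voters and candidates can be placed on the real line so that each voter ranks the candidates by increasing distance;
- *narcissistic* if every candidate is ranked first by some voter.

### Previous results

Skowron, Yu, Faliszewski and Elkind [7] showed that, on single-crossing elections, Chamberlin–Courant winners can be found in polynomial time, whereas finding utilitarian Borda–Monroe winners is NP-hard. Their algorithm is a short dynamic program, later accelerated by Constantinescu and Elkind [2].

The hardness theorem is the difficult part of [7], and I know of no other proof of it. In the arXiv version, the reduction starts from unrestricted Borda–Monroe, whose hardness is a separate theorem. It uses two auxiliary profile constructions, eight families of candidates and five lists of voters. Its analysis derives five structural properties of optimal assignments from seven preliminary observations.

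For single-peaked elections, Betzler, Slinko and Uhlmann [1] proved hardness with a specially constructed cost function and left the Borda case open. Skowron et al. repeat this question and note that their construction does not seem to extend to it. They also ask about utilitarian Monroe on narcissistic single-crossing elections.

### What is new

The main contribution is a short proof of the following theorem, which contains the hardness theorem of [7]. The only external result used is the NP-completeness of CNF-SAT [3].

**Theorem 1.** *Finding a set of winners under the utilitarian Borda–Monroe rule is NP-hard, and deciding whether some Monroe assignment has cost at most a given bound is NP-complete. Both statements hold for elections that are simultaneously single-crossing and single-peaked, even when the voter order and the axis are given.*

The same analysis gives two further results.

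**Theorem 2.** *Both conclusions also hold (a) for 1-Euclidean elections, and (b) for elections that are narcissistic, single-crossing and single-peaked.*

To my knowledge, the single-peaked part of Theorem 1 and both parts of Theorem 2 are new.

Two ideas are retained from [7]: dummy candidates are used to adjust Borda positions, and additional voters compensate for the differences between those positions. However, in [7] all the dummies are elected, so each needs its own voters and its own accounting. Here no dummy is elected, and the committee is simply a truth assignment.

## 2. Proof of Theorem 1

Take a CNF formula with variables $x_1,\dots,x_k$ and clauses $S_1,\dots,S_r$, where $k,r\ge1$. Regard clauses as sets of literals. Write
$$c_{2i-1}=x_i,\qquad c_{2i}=\neg x_i,$$
and call these two literals *pair $i$*. Pad the formula to $T=kr$ clauses by letting each of $S_{r+1},\dots,S_T$ contain all literals. Below, $[P]$ is $1$ if $P$ holds and $0$ otherwise.

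### The election

The candidates are the $2k$ literals and $D=T+2k+2$ dummies $d_1,\dots,d_D$. The committee size is $k$. Put
$$a_t=t\quad(1\le t\le T),\qquad Q=\sum_{t=1}^{T}a_t+\sum_{i=1}^{k}4ri .$$

**Clause voters.** For each $t\le T$, a voter $u_t$ places the literals so that
$$\rho(u_t,c_j)=a_t+2j+[c_j\notin S_t]. \tag{1}$$
She fills the remaining positions with $d_1,d_2,\dots,d_D$, in this order. This is possible because the values in (1) increase strictly with $j$ and are at most $T+4k+1=m-1$.

**Variable voters.** For each pair $i$ there are $Q$ voters with ranking $A_i$ and $Q+2r$ voters with ranking $B_i$:
$$\begin{aligned}
A_i:&\quad c_{2i-1}\succ c_{2i}\succ c_{2i-2}\succ c_{2i-3}\succ\dots\succ c_1\succ(\text{the rest, ordered as by }u_1),\\
B_i:&\quad c_{2i}\succ c_{2i-1}\succ c_{2i-2}\succ c_{2i-3}\succ\dots\succ c_1\succ(\text{the rest, ordered as by }u_1).
\end{aligned}$$
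Call them the *$i$-voters*. Literals of later pairs keep the positions they have for $u_1$, so
$$\rho(v,c_j)\ge 2j\qquad\text{for every $i$-voter $v$ and every } j>2i. \tag{2}$$

The construction takes polynomial time. There are $k(2Q+3r)$ voters, so every winner receives exactly $q=2Q+3r$ voters.

### The election is single-crossing and single-peaked

List the voters, keeping copies together, and arrange the axis as follows:
$$u_T,\dots,u_1,A_1,B_1,\dots,A_k,B_k;\qquad\quad d_D<\dots<d_1<c_1<\dots<c_{2k}.$$
Consider consecutive distinct rankings in the list.

- From $u_{t+1}$ to $u_t$, the literals keep their relative order, as do the dummies. By (1), no literal moves down. So the only changes are literals overtaking dummies.
- On reaching $A_i$, pair $i$ moves to the top, overtaking only dummies and earlier literals.
- From $A_i$ to $B_i$, the literal $c_{2i}$ overtakes $c_{2i-1}$.

Every change favors the candidate further right on the axis. Hence no two candidates change order twice, and the election is single-crossing.

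Every initial segment of a ranking is either a set of consecutive literals or a set $\{d_1,\dots,d_s\}\cup\{c_1,\dots,c_j\}$ with $s,j\ge0$. These are intervals of the axis, so the election is single-peaked.

### Correctness

We show that the formula is satisfiable if and only if some Monroe assignment costs at most $(k+1)Q$.

**Step 1. An assignment of cost at most $(k+1)Q$ elects exactly one literal from each pair.**

Let $w_i$ be the number of winners in pair $i$, so $\sum_iw_i\le k$. Each literal of pair $i$ is the first choice of at least $Q$ of the $i$-voters. Hence the $i$-voters together pay at least $(2-w_i)Q$.

If $w_i=0$, every $i$-voter pays at least $2$. They then pay at least $4Q$, which is $2Q$ more than the preceding bound. So if some pair has no winner,
$$\operatorname{cost}(\Phi)\ \ge\ \sum_{i=1}^k(2-w_i)Q+2Q\ \ge\ (k+2)Q. \tag{3}$$
Thus every pair has a winner, and this accounts for all $k$ winners.

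**Step 2. If $\Phi$ elects exactly one literal from each pair, then**
$$\operatorname{cost}(\Phi)\ \ge\ (k+1)Q+b,\qquad\text{where } b=\bigl|\{t:\Phi(u_t)\notin S_t\}\bigr|. \tag{4}$$
**Equality holds if every $i$-voter is assigned to the winner of pair $i$, for all $i$.**

As is usual for assignment problems [5], subtract a constant for each candidate: call $\rho(v,c_j)-2j$ the *reduced cost* of $c_j$ for $v$. By (1), the clause voters have total reduced cost $\sum_ta_t+b$.

Let $c_{j_i}$ be the winner of pair $i$. For an $i$-voter, its reduced cost is at most $1-2j_i<0$. No other winner is cheaper:

- a winner $c_j$ of an earlier pair has reduced cost at least $2-2j>1-2j_i$;
- a winner of a later pair has reduced cost at least $0$, by (2).

Let $g_i$ be the total Borda cost of assigning all $q-r$ of the $i$-voters to $c_{j_i}$. Their total reduced cost under $\Phi$ is then at least $g_i-2j_i(q-r)$, with equality if they are all assigned to $c_{j_i}$. Every winner receives $q$ voters, so adding back $2j_iq$ for each $i$ gives
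$$\operatorname{cost}(\Phi)\ \ge\ \sum_{i=1}^k(g_i+2rj_i)+\sum_{t=1}^Ta_t+b .$$
If $j_i=2i-1$ then $g_i=Q+2r$, and if $j_i=2i$ then $g_i=Q$. In both cases $g_i+2rj_i=Q+4ri$. The right-hand side therefore equals
$$kQ+\sum_{i=1}^k4ri+\sum_{t=1}^Ta_t+b, \tag{5}$$
which is $(k+1)Q+b$ by the definition of $Q$.

**Conclusion.** Suppose an assignment costs at most $(k+1)Q$. By Step 1 its winners form a truth assignment. By Step 2 we have $b=0$, so every clause contains a winner.

Conversely, given a satisfying truth assignment, elect its true literals. Assign the $i$-voters to the winner of pair $i$. Assign each of $u_1,\dots,u_r$ to a true literal of her clause. No winner has received more than $r$ clause voters, so the padding voters can be distributed to give every winner exactly $r$. This is a Monroe assignment with $b=0$, and by Step 2 it costs $(k+1)Q$.

The decision problem is clearly in NP, so it is NP-complete. Moreover, if the formula is satisfiable, every optimal set of winners is a satisfying truth assignment. Finding any optimal set of winners therefore decides SAT. ∎

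**Example.** Take $k=2$ and the single clause $S_1=\{c_2\}$. Then $Q=15$ and the budget is $45$. In the table, dots stand for $d_1,\dots,d_8$ in order.

| Ranking | Copies | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $u_2$ | 1 | · | · | · | · | $c_1$ | · | $c_2$ | · | $c_3$ | · | $c_4$ | · |
| $u_1$ | 1 | · | · | · | · | $c_1$ | $c_2$ | · | · | $c_3$ | · | $c_4$ | · |
| $A_1$ | 15 | $c_1$ | $c_2$ | · | · | · | · | · | · | $c_3$ | · | $c_4$ | · |
| $B_1$ | 17 | $c_2$ | $c_1$ | · | · | · | · | · | · | $c_3$ | · | $c_4$ | · |
| $A_2$ | 15 | $c_3$ | $c_4$ | $c_2$ | $c_1$ | · | · | · | · | · | · | · | · |
| $B_2$ | 17 | $c_4$ | $c_3$ | $c_2$ | $c_1$ | · | · | · | · | · | · | · | · |

Assigning $u_1$ and the $1$-voters to $c_2$, and everyone else to $c_3$, costs $5+15+8+17=45$.

## 3. Proof of Theorem 2

This section is not needed for Theorem 1.

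### (a) 1-Euclidean elections

The correctness argument works for any nonnegative integers $a_t$, with $Q$ defined from them as before. It uses only (1), (2), and the numbers and top two choices of the variable voters. We realize these properties on the line with $a_t=2kt$.

Place $c_j$ at $p_j$, where $p_{2i-1}=4^i$ and $p_{2i}=4^i+1$. Place $Q$ of the $i$-voters at $p_{2i-1}$ and the other $Q+2r$ at $p_{2i}$. Let $L=4^{k+1}$ and place $u_t$ at $-tL/2$. All dummies will lie at negative points.

Voter $u_t$ ranks the literals in index order. She prefers a dummy at $-\delta$ to $c_j$ exactly when
$$\delta<\theta_{t,j}:=tL+p_j.$$
So (1) holds if no dummy lies at a threshold and the number of dummies with $\delta<\theta_{t,j}$ is
$$h_{t,j}:=2kt+j+1+[c_j\notin S_t].$$

In the lexicographic order of $(t,j)$, the thresholds $\theta_{t,j}$ increase strictly. The counts $h_{t,j}$ never decrease, because $2kt+j$ grows by one at each step. Place $h_{1,1}$ dummies with $0<\delta<1$. Strictly between each two consecutive thresholds, place as many dummies as the difference of the corresponding counts. Space them evenly in each interval. This gives (1).

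The two candidates nearest to an $i$-voter are those of pair $i$, in the required order. For $j>2i$, her distance to $c_j$ is at least $3\cdot4^i-1>4^i+2$. She therefore prefers to $c_j$ all $j-1$ earlier literals and all $h_{1,1}\ge2k+2$ dummies in $(-1,0)$. This gives (2).

Break any ties in favor of the left candidate. This amounts to moving all voters slightly to the left, which preserves every strict comparison. There are polynomially many points, and their coordinates have polynomially many bits, so the rankings can be computed in polynomial time. ∎

### (b) Narcissistic elections

Elkind, Faliszewski and Skowron [4] showed that a single-peaked single-crossing election can be extended to a narcissistic single-crossing one by adding voters. We give an explicit extension whose effect on the cost can be tracked.

Use the construction of Section 2. Write $Q_0$ for the value of $Q$ used there, and now take
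$$E=D+2k-2,\qquad Q=Q_0+DE+(k+2)D .$$
Replace $D$ of the voters with ranking $A_k$ by voters $z_1,\dots,z_D$, where
$$z_s:\quad d_s\succ d_{s-1}\succ\dots\succ d_1\succ d_{s+1}\succ\dots\succ d_D\succ c_1\succ\dots\succ c_{2k}.$$

Since $Q>D$, every candidate is now ranked first by some voter. The new rankings are single-peaked on the same axis. Put $z_D,\dots,z_1$ at the start of the voter list. Every change along the list still favors the candidate further right, so the election is single-crossing.

Count the voters $z_s$ as $k$-voters. The reduced cost of $c_j$ for $z_s$ is $D-1-j$, so in Step 2 her cheapest winner is that of pair $k$. For either literal of that pair, she pays exactly $E$ more than the voter she replaced. By (5), Step 2 now holds with $(k+1)Q$ replaced by
$$K=kQ+Q_0+DE .$$

Each ranking $A_i$ and $B_i$ still has at least $Q-D$ copies. By the argument for (3), an assignment that leaves some pair without a winner costs at least
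$$(k+2)(Q-D)=K+Q>K.$$
The conclusion of Section 2 thus applies with budget $K$. ∎

## 4. The Chamberlin–Courant half, for completeness

The Chamberlin–Courant rule allows any assignment that uses at most $k$ candidates. We include the short proof of its tractability so that both halves of the dichotomy in [7] are covered. No novelty is claimed here: the interval argument is from [7], and the $O(nmk)$ bound is from [2].

Let the dissatisfaction $f(v,c)$ be any polynomial-time computable nondecreasing function of $\rho(v,c)$. Let $\oplus$ be addition for the utilitarian rule and maximum for the egalitarian rule.

**Proposition 3 ([7, 2]).** *On single-crossing elections, an optimal Chamberlin–Courant assignment can be found with $O(nmk)$ arithmetic operations.*

*Proof.* Some optimal assignment gives every voter her favorite winner. The voters whose favorite winner is $c$ form an intersection of prefixes and suffixes of the list $v_1,\dots,v_n$, and hence an interval. So this assignment consists of at most $k$ constant runs. Conversely, an assignment with at most $k$ runs uses at most $k$ candidates.

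Let $F(i,c,s)$ be the least cost of assigning $v_1,\dots,v_i$ in at most $s$ runs, with $v_i$ assigned to $c$. Then $F(i,c,0)=\infty$, and for $s\ge1$ we have $F(1,c,s)=f(v_1,c)$ and
$$F(i,c,s)=f(v_i,c)\oplus\min\Bigl\{F(i-1,c,s),\ \min_{c'}F(i-1,c',s-1)\Bigr\}\qquad(i\ge2).$$
The inner minimum is computed once for each $(i,s)$. The optimum is $\min_cF(n,c,k)$, and backtracking recovers an assignment. ∎
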